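\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{subsection}

\newcommand{\FF}{\mathbf{F}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\fp}{\mathfrak{p}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of the Castryck--Nguyen bound]{A short proof of the Castryck--Nguyen bound for non-degenerate exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castryck and Nguyen bounded, uniformly in $p$ and $m$, the exponential sums modulo $p^m$ of a polynomial that is non-degenerate for its Newton polyhedron. We give a short proof whose only deep input is Deligne's bound for polynomials with a smooth leading form. The main step is a finite field estimate for weighted homogeneous polynomials, in which zero weights are allowed and no non-degeneracy is needed. We also show that the constant in the theorem must in general depend on the degree, and not just on the Newton polyhedron.
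\end{abstract}

\maketitle

\section{Introduction}

\subsection{} \label{intro} Let $f$ be a non-zero polynomial in $x = x_1, \ldots, x_n$ with integer coefficients and without constant term. Its Newton polyhedron at the origin is $\Delta_0(f) = \conv \supp f + \RR_{\geq 0}^n$. The diagonal enters this polyhedron at a point $(1/\sigma, \ldots, 1/\sigma)$, and we write $\kappa \geq 1$ for the codimension in $\RR^n$ of the smallest face through that point. For $f$ non-degenerate in the sense of Section~\ref{nondeg}, Castryck and Nguyen~\cite{CN} proved that
\begin{equation} \label{firstbound}
\Bigl| \, \frac{1}{p^{mn}} \sum_{x \in (\ZZ/p^m\ZZ)^n} \exp\Bigl( 2\pi \mathbf{i} \frac{f(x)}{p^m} \Bigr) \Bigr| \leq c\, p^{-\sigma m} m^{\kappa - 1}
\end{equation}
for all large primes $p$ and all $m \geq 2$, with $c$ independent of $p$ and $m$. The purpose of this note is to give a simpler proof.

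\subsection{} Bounds of this type go back to a conjecture of Igusa~\cite{igusa} on homogeneous polynomials, which Cluckers and Veys~\cite{CV} extended to all polynomials for $m \geq 2$. Denef and Sperber~\cite{DS} obtained~\eqref{firstbound} for non-degenerate homogeneous $f$ such that $\Delta_0(f)$ has no vertex in $\{0,1\}^n$. Cluckers removed the condition on the vertices~\cite{cluckersduke} and then treated quasi-homogeneous $f$~\cite{cluckersTAMS}. The proof in~\cite{CN} builds on these papers, and through them on Katz's estimates for singular exponential sums~\cite{katz}.

Later work on Igusa's conjecture covers exponents up to $1$ for arbitrary polynomials~\cite{CMN}, an exponent read off from the leading form~\cite{nguyen}, and a class of quasi-homogeneous isolated singularities~\cite{NY}. These results do not give~\eqref{firstbound} in general, and we know of no proof of it other than the one in~\cite{CN}.

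\subsection{} \label{setting} As in~\cite{CN}, we allow coefficients in the ring of integers $\ZZ_K$ of a number field $K$. For a prime ideal $\fp$ above a prime number $p$, write $K_\fp$ for the completion, $\ZZ_\fp$ for its valuation ring and $N\fp$ for the size of the residue field. Put $|y|_\fp = (N\fp)^{-\ord_\fp(y)}$ and $\psi_\fp(y) = \exp(2\pi \mathbf{i} \Tr_{K_\fp/\QQ_p}(y))$, where the trace is read in $\QQ_p/\ZZ_p \subseteq \QQ/\ZZ$. For $y \in K_\fp$ let
\[ S_{f,\fp}(y) = \int_{\ZZ_\fp^n} \psi_\fp(yf(x)) \, |dx|, \]
with $|dx|$ the Haar probability measure. The sum in~\eqref{firstbound} is the case $K = \QQ$, $y = p^{-m}$. Call a hyperplane in $\RR^n$ \emph{admissible} if it misses the origin and has a normal vector in $\RR_{\geq 0}^n$.

\begin{theorem}[{Castryck, Nguyen \cite[Thm.\,1.4.1]{CN}}] \label{main}
Let $f \in \ZZ_K[x]$ be non-zero, non-degenerate and of degree at most $d$, with $f(0) = 0$, and define $\sigma$ and $\kappa$ as in Section~\ref{intro}. There is a constant $c$, depending only on $n$ and $d$, such that
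\[ |S_{f,\fp}(y)| \leq c \, |y|_\fp^{-\sigma} \, |\ord_\fp(y)|^{\kappa - 1} \]
whenever $N\fp$ is sufficiently large and $\ord_\fp(y) \leq -2$. If $\supp f$ lies in an admissible hyperplane, then the same holds for $\ord_\fp(y) = -1$.
\end{theorem}

This differs from the original statement in one respect: there $c$ is said to depend on $\Delta_0(f)$ only. That is true in many cases (see Section~\ref{constant}), but it is false in general. Indeed, take
\[ f = x_1 h(x_2), \qquad h(x_2) = (x_2 - 1)(x_2 - 2) \cdots (x_2 - D). \]
For every $D \geq 1$ we have $\Delta_0(f) = (1,0) + \RR_{\geq 0}^2$ and $\sigma = \kappa = 1$. The face polynomials $f$ and $h(0)x_1$ have no critical point with $x_1 \neq 0$, so $f$ is non-degenerate. Integrating over $x_1$ shows that $S_{f,(p)}(p^{-m})$ is the measure of $\{ x_2 \in \ZZ_p \mid h(x_2) \equiv 0 \bmod p^m \}$, which is $Dp^{-m}$ for all $p > D$. Hence $c \geq D$.

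\subsection{} Given a non-trivial additive character $\varphi$ of a finite field $\FF_q$ and a polynomial $g \in \FF_q[x]$, write
\[ E(g) = \frac{1}{q^n} \sum_{x \in \FF_q^n} \varphi(g(x)). \]
For a polynomial $g$ over any field $k$, let $C_g \subseteq \overline{k}^n$ be its critical locus $\nabla g = 0$, and let $\rho(g) = \codim C_g$. The empty set has codimension $+\infty$. We will deduce Theorem~\ref{main} from the following estimate.

\begin{theorem} \label{ff}
There is a constant $c$, depending only on $n$ and $d$, with the following property. If $\charac \FF_q > c$, and if $g \in \FF_q[x]$ has degree at most $d$ and is supported on an admissible hyperplane, then
\[ |E(g)| \leq c \, q^{-\rho(g)/2}. \]
\end{theorem}

\noindent For homogeneous $g$ this bound is due to Katz~\cite[Thm.\,4]{katz}, and for quasi-homogeneous $g$ (all weights positive) to Cluckers~\cite[Thm.\,7.4]{cluckersTAMS}. We use neither result.

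As in~\cite{CN}, we fix the variables of weight zero and estimate the sum fibre by fibre. The difficulty is to show that very singular fibres are rare. In~\cite[\S4]{CN} their number is compared with $\sigma$. This takes a separate treatment of the linear variables, rules for the behaviour of $\sigma$ under several operations, and an induction along specializations that must be shown to remain non-degenerate. We compare it with $\rho(g)$ instead, and then one application of Lagrange multipliers suffices (Lemma~\ref{lagrange}). The individual fibres are reduced directly to Deligne's theorem by a shift of the summation variable (Lemma~\ref{fibre}). On the $\fp$-adic side, a single lattice point count (Lemma~\ref{count}) replaces the face-by-face estimates that~\cite{CN} quotes from~\cite{DS,cluckersTAMS}.

\subsection{} Several ingredients are borrowed, although we include their proofs. The partition by valuations in Section~\ref{reduction} is due to Denef and Sperber~\cite[Prop.\,2.1]{DS}, and Lemma~\ref{count} plays the role of their Lemma~3.3. The idea of passing through the dimension of the critical locus is from Cluckers~\cite{cluckersduke}. Lemma~\ref{crit} merges his inequality~\cite[Thm.\,4.1]{cluckersduke} with~\cite[Lem.\,2.5.1]{CN}, and follows the proof of the latter. The shift in Lemma~\ref{fibre} is a non-linear version of the familiar slicing by linear subspaces; see for instance~\cite[\S3.5]{CluN}. Generic smoothness and transfer from characteristic zero also occur in~\cite{CN}, and the tangent space argument in Lemma~\ref{lagrange} is the classical one from the theory of conormal varieties.

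Throughout, $A \ll B$ and $A = O(B)$ mean that $|A| \leq cB$ with $c$ depending only on $n$ and $d$. There are finitely many supports for given $n$ and $d$, so a dependence on the support is harmless.

\section{Non-degenerate polynomials and the invariants $\sigma$ and $\kappa$}

\subsection{} \label{nondeg} Let $k$ be a field and let $f \in k[x]$ be non-zero, with $f(0) = 0$. For $a \in \RR_{\geq 0}^n$ put
\[ \nu(a) = a_1 + \ldots + a_n, \qquad N(a) = \min_{i \in \supp f} a \cdot i = \min_{i \in \Delta_0(f)} a \cdot i, \]
and let $f_a$ be the sum of the terms of $f$ whose exponent $i$ minimizes $a \cdot i$. The $f_a$ are the finitely many face polynomials of $f$; they include $f$ itself. We call $f$ \emph{non-degenerate} if none of them has a critical point in $\overline{k}^{\ast n}$. This is the notion used in~\cite{CN}. It passes from $f$ to each $f_a$, because $(f_a)_w = f_{a + \varepsilon w}$ for $w \in \RR_{\geq 0}^n$ and small $\varepsilon > 0$.

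Since $(1/\sigma, \ldots, 1/\sigma) \in \Delta_0(f)$, we have
\begin{equation} \label{basic}
\nu(a) \geq \sigma N(a) \quad \text{for all } a \in \RR_{\geq 0}^n.
\end{equation}

\subsection{} The first lemma says that the saving provided by Theorem~\ref{ff} is worth one extra unit of $N(a)$ in~\eqref{basic}.

\begin{lemma} \label{crit}
If $f$ is non-degenerate, then $\nu(a) + \rho(f_a)/2 \geq \sigma (N(a) + 1)$ for all $a \in \ZZ_{\geq 0}^n$.
\end{lemma}

\begin{proof}
We may assume that $g = f_a$ has critical points. Sort them according to the set $I \subseteq \{1, \ldots, n\}$ of indices of their vanishing coordinates, and fix $I$ such that the corresponding part $C$ of $C_g$ has codimension $\rho(g)$. Expand
\[ g = h_0 + \sum_{j \in I} x_j h_j + (\text{terms of degree at least $2$ in } (x_j)_{j \in I}), \]
where $h_0$ and the $h_j$ involve only the variables outside $I$. On $C$ we have $\nabla h_0 = 0$ and $h_j = 0$ for all $j \in I$. Let $L = \{ j \in I \mid h_j \neq 0 \}$, and write $\mathbf{1}_J$ for the indicator vector of a set $J$.

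First, $h_0 = 0$. Otherwise $h_0 = g_{\mathbf{1}_I}$ is a face polynomial, and replacing the zero coordinates of a point of $C$ by $1$ gives a critical point of $h_0$ in $\overline{k}^{\ast n}$.

Next, the gradients $\nabla h_j(\alpha)$ with $j \in L$ are linearly independent at each $\alpha \in C$. Otherwise $\sum_{j \in J} \lambda_j \nabla h_j(\alpha) = 0$ with $\emptyset \neq J \subseteq L$ and all $\lambda_j \neq 0$. Replacing $\alpha_j$ by $\lambda_j$ for $j \in J$, and by $1$ for $j \in I \setminus J$, then gives a critical point in $\overline{k}^{\ast n}$ of $\sum_{j \in J} x_j h_j$. But this is the face polynomial of $g$ for the vector $3 \cdot \mathbf{1}_I - \mathbf{1}_J$.

The Jacobian criterion, applied to the equations $x_j = 0$ ($j \in I$) and $h_j = 0$ ($j \in L$), now yields $\rho(g) \geq \#I + \#L = 2\nu(w)$, where $w = (\mathbf{1}_I + \mathbf{1}_L)/2$. By the expansion above, $w \cdot i \geq 1$ for all $i \in \supp g$. All other $i \in \supp f$ satisfy $a \cdot i \geq N(a) + 1$. Hence $N(a + w) \geq N(a) + 1$, and it remains to apply~\eqref{basic} to $a + w$.
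\end{proof}

\subsection{} The second lemma is the source of the factor $m^{\kappa - 1}$.

\begin{lemma} \label{count}
For integers $m, \ell \geq 1$, the number of $a \in \ZZ_{\geq 0}^n$ with $N(a) \geq m - 1$ and $\nu(a) \leq \sigma m + \ell$ is $O(\ell^n m^{\kappa - 1})$. The implied constant depends only on $\Delta_0(f)$.
\end{lemma}

\begin{proof}
The point $v_0 = (1/\sigma, \ldots, 1/\sigma)$ lies in the relative interior of a proper face $\tau$ of dimension $n - \kappa$. Choose linearly independent $v_1, \ldots, v_{n - \kappa}$ with $v_0 \pm v_j \in \tau$. A non-zero normal vector to $\tau$ in $\RR_{\geq 0}^n$ is orthogonal to these vectors but not to $v_0$. So $v_0, \ldots, v_{n - \kappa}$ are independent, and we can complete them to a basis of $\RR^n$ with $\kappa - 1$ standard basis vectors.

For $a$ as in the statement we have $m - 1 \leq a \cdot v_0 \leq m + \ell/\sigma$. For $j \geq 1$ we have $a \cdot (v_0 \pm v_j) \geq m - 1$, and therefore $|a \cdot v_j| \leq 1 + \ell/\sigma$. Finally, each coordinate of $a$ lies in $[0, \sigma m + \ell]$. Thus, among the inner products of $a$ with our basis, $n - \kappa + 1$ are confined to intervals of length $O(\ell)$, and the other $\kappa - 1$ to intervals of length $O(\ell m)$. This region is covered by $O(\ell^n m^{\kappa - 1})$ translates of a fixed parallelepiped, each containing $O(1)$ lattice points.
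\end{proof}

\section{Reduction to sums over finite fields} \label{reduction}

\subsection{} We now prove Theorem~\ref{main}, assuming Theorem~\ref{ff}. Write $q = N\fp$ and $m = -\ord_\fp(y)$. After discarding finitely many $\fp$, we may assume that $\fp$ is unramified, that $p$ is large enough for Theorem~\ref{ff}, and that the reduction $\overline{f} \in \FF_q[x]$ has the same support as $f$. By the Nullstellensatz we may also assume that $\overline{f}$ is non-degenerate. Then $p$ is a uniformizer, and $v \mapsto \psi_\fp(y p^{m-1} v)$ induces a non-trivial character $\varphi$ of the residue field $\FF_q$.

For $a \in \ZZ_{\geq 0}^n$ let $T(a)$ and $B(a)$ be the integrals of $\psi_\fp(yf(x))$ over
\[ \{ x \mid \ord_\fp(x_j) = a_j \text{ for all } j \} \quad \text{and} \quad \{ x \mid \ord_\fp(x_j) \geq a_j \text{ for all } j \}, \]
respectively. Both have absolute value at most $q^{-\nu(a)}$, and $S_{f,\fp}(y) = \sum_a T(a)$. The substitution $x_j = p^{a_j} u_j$ gives $|dx| = q^{-\nu(a)} |du|$ and $f(x) = p^{N(a)} F(u)$, where $F \in \ZZ_\fp[u]$ reduces to $\overline{f}_a$.

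\subsection{} If $N(a) \leq m - 2$, then $T(a) = 0$. Indeed, for $v \in \ZZ_\fp^n$ the translation $u \mapsto u + p^{m - 1 - N(a)} v$ preserves $\ZZ_\fp^{\ast n}$, and by Taylor's formula it multiplies the integrand by $\varphi(\nabla \overline{f}_a(\overline{u}) \cdot \overline{v})$. The gradient is non-zero by non-degeneracy, so this factor averages to zero over $v$.

\subsection{} \label{boxes} If $N(a) \geq m$, then $|B(a)| \leq q^{-\nu(a)} \leq q^{-\sigma m}$ by~\eqref{basic}. If $N(a) = m - 1$, then $f_a$ is supported on an admissible hyperplane: for $m \geq 2$ take $a \cdot i = m - 1$, and for $m = 1$ take the one that contains $\supp f$ by hypothesis. So Theorem~\ref{ff} and Lemma~\ref{crit} give
\[ B(a) = q^{-\nu(a)} E(\overline{f}_a) \ll q^{-\nu(a) - \rho(\overline{f}_a)/2} \leq q^{-\sigma m}. \]
Since $N$ is non-decreasing in each coordinate, inclusion--exclusion shows that
\begin{equation} \label{shell}
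T(a) = \sum_{\epsilon \in \{0,1\}^n} (-1)^{\nu(\epsilon)} B(a + \epsilon) \ll q^{-\sigma m} \quad \text{whenever } N(a) \geq m - 1.
\end{equation}

\subsection{} Group the vectors $a$ with $N(a) \geq m - 1$ according to the least integer $\ell \geq 1$ such that $\nu(a) \leq \sigma m + \ell$. Then $T(a) \ll q^{-\sigma m + 1 - \ell}$, by~\eqref{shell} if $\ell = 1$ and by the trivial bound if $\ell \geq 2$. From Lemma~\ref{count} and $q \geq 2$ we obtain
\[ S_{f,\fp}(y) \ll q^{-\sigma m} m^{\kappa - 1} \sum_{\ell \geq 1} \ell^n 2^{1 - \ell} \ll q^{-\sigma m} m^{\kappa - 1}, \]
which is Theorem~\ref{main}. \qed

\section{The bound for sums over finite fields}

\subsection{} It remains to prove Theorem~\ref{ff}. Call a form \emph{smooth} if it has no non-zero critical point over the algebraic closure. We will use the following result.

\begin{theorem}[{Deligne \cite[Thm.\,8.4]{deligne}}] \label{deligne}
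Let $Q \in \FF_q[u_1, \ldots, u_e]$ have degree $b$ prime to $q$, and suppose that its homogeneous part of degree $b$ is smooth. Then $|E(Q)| \leq (b-1)^e q^{-e/2}$.
\end{theorem}

We may assume that $g \neq 0$. The vectors $w \in \RR_{\geq 0}^n$ with $w \cdot i = 1$ for all $i \in \supp g$ form a non-empty rational polyhedron. Scaling a rational point of it, we find non-negative integer weights for which $g$ is homogeneous of some degree $b \geq 2$. We make this choice in terms of $\supp g$ only. Rename the variables of positive weight as $y = y_1, \ldots, y_t$, with weights $w_1, \ldots, w_t$, and those of weight zero as $z = z_1, \ldots, z_r$. Then $n = t + r$ and
\begin{equation} \label{euler}
g(0,z) = 0, \qquad b\, g = \sum_{j=1}^t w_j y_j \frac{\partial g}{\partial y_j}.
\end{equation}
From now on $\charac \FF_q$ is assumed to be large in terms of $n$ and $d$.

\subsection{} For $1 \leq e \leq n$, let $\mathcal{P}_e$ be the affine space of tuples $P = (P_1, \ldots, P_t)$, where $P_j$ is a form of degree $w_j$ in $u = u_1, \ldots, u_e$. Then $g(P(u), z)$ is a form of degree $b$ in $u$. Let $R_e(P,z)$ be the resultant of its $e$ partial derivatives. This is a polynomial over $\ZZ$, of degree $O(1)$, in $z$ and the coefficients of $P$ and $g$. It takes a non-zero value exactly when the form is smooth. Define the algebraic set
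\[ Z_e = \{ \, z \in \AA^r \mid R_e(\cdot, z) \text{ is the zero polynomial} \, \}, \]
and put $Z_0 = \emptyset$. These definitions make sense over any field.

\begin{lemma} \label{fibre}
If $0 \leq e \leq n$ and $z \in \FF_q^r \setminus Z_e$, then $E(g(\cdot, z)) \ll q^{-e/2}$.
\end{lemma}

\begin{proof}
The case $e = 0$ is trivial. Otherwise, since $q > \deg R_e$, there is a $P$ over $\FF_q$ with $R_e(P,z) \neq 0$. A sum over $y \in \FF_q^t$ is unchanged by the shift $y \mapsto y + P(u)$, so
\[ E(g(\cdot, z)) = \frac{1}{q^t} \sum_{y \in \FF_q^t} \; \frac{1}{q^e} \sum_{u \in \FF_q^e} \varphi\bigl( g(y + P(u), z) \bigr). \]
For each $y$, the polynomial $g(y + P(u), z)$ has degree $b$ in $u$, with the smooth leading form $g(P(u), z)$. Apply Theorem~\ref{deligne} to the inner sum.
\end{proof}

\subsection{} We bound the dimension of $Z_e$ in two steps. In this subsection the polynomial $g$, homogeneous of degree $b$ for the same weights, has complex coefficients. The first step is a dimension count of Bertini type.

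\begin{lemma} \label{bertini}
If $1 \leq e \leq n$ and $z \in Z_e$, then $\rho(g(\cdot, z)) < e$.
\end{lemma}

\begin{proof}
Suppose that $h = g(\cdot, z)$ has $\rho(h) \geq e$; in particular $h \neq 0$. We claim that for each $u \neq 0$, the $P$ for which $u$ is a critical point of $h \circ P$ form a set of codimension at least $e$ in $\mathcal{P}_e$. After a linear change of variables, $u = (1, 0, \ldots, 0)$. The entries of the vectors $v_1 = P(u)$ and $v_l = (\partial P / \partial u_l)(u)$, $2 \leq l \leq e$, are then distinct coefficients of $P$, and the condition on $P$ reads
\[ h(v_1) = 0, \qquad \nabla h(v_1) \cdot v_2 = \ldots = \nabla h(v_1) \cdot v_e = 0. \]
The solutions with $v_1 \in C_h$ have codimension at least $\rho(h) \geq e$. For the other solutions, $v_1$ lies on a hypersurface, and each of $v_2, \ldots, v_e$ lies on a hyperplane determined by $v_1$. This proves the claim.

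The condition depends only on the class of $u$ in $\PP^{e-1}$. Hence the $P$ for which $h \circ P$ is not smooth have codimension at least $e - (e - 1) = 1$, and so $z \notin Z_e$.
\end{proof}

\begin{lemma} \label{lagrange}
Let $e \geq 0$ be an integer, and let $V \subseteq \CC^r$ be an irreducible variety of codimension $s$ such that $\rho(g(\cdot, z)) \leq e$ for all $z \in V$. Then $\rho(g) \leq e + 2s$.
\end{lemma}

\begin{proof}
Replacing $V$ by a dense open subset, we may assume that there are polynomials $h_1, \ldots, h_s$ that vanish on $V$ and have independent gradients at each point of $V$. The set
\[ X = \{ \, (y,z) \in \CC^t \times V \mid \nabla_y g(y,z) = 0 \, \} \]
has non-empty fibres of dimension at least $t - e$ over $V$. So it has an irreducible component $W$ that dominates $V$ and satisfies $\dim W \geq n - e - s$.

The connected group $\CC^\ast$ acts on $X$ by $y_j \mapsto \mu^{w_j} y_j$, and therefore preserves $W$. Letting $\mu \to 0$, we see that $W$ contains a point $(0,z)$. By the first identity in~\eqref{euler}, $\nabla_z g$ vanishes there as well. Thus $C_g \cap W \neq \emptyset$.

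By the second identity in~\eqref{euler}, $g$ vanishes on $W$. Hence $dg$, which equals $\nabla_z g \cdot dz$ along $W$, annihilates the tangent spaces of $W$. At a general point $(y,z)$ of $W$ the tangent space maps onto $T_zV$, by generic smoothness~\cite[Lem.\,III.10.5]{hartshorne}. At such a point $\nabla_z g$ therefore lies in the span of $\nabla h_1(z), \ldots, \nabla h_s(z)$. This is a closed condition, so
\[ \nabla_z g = \lambda_1 \nabla h_1 + \ldots + \lambda_s \nabla h_s \]
on all of $W$, and the multipliers $\lambda_j$ are regular functions on $W$ by Cramer's rule. So the non-empty set $C_g \cap W$ is cut out in $W$ by the $s$ equations $\lambda_j = 0$, which gives $\dim C_g \geq \dim W - s \geq n - e - 2s$.
\end{proof}

By Lemma~\ref{bertini} we can apply Lemma~\ref{lagrange} to each irreducible component of $Z_{e+1}$. We conclude that
\begin{equation} \label{key}
\rho(g) \leq e + 2 \codim Z_{e+1} \qquad (0 \leq e < n).
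\end{equation}

\subsection{} For fixed $n$, $d$, $b$ and weights, the sets $C_g$ and $Z_{e+1}$ are defined by fixed polynomials over $\ZZ$ in the coordinates and the coefficients of $g$. Dimension is definable in such families, so the validity of~\eqref{key} for all $g$ is a first-order statement about algebraically closed fields. As it holds over $\CC$, it holds in all sufficiently large characteristics~\cite[Cor.\,2.2.10]{marker}. We may thus return to $g \in \FF_q[y,z]$, and we write $\rho = \rho(g)$.

Suppose that $\rho < +\infty$, so that $\rho \leq n$. For $z \in \FF_q^r$ let $e(z)$ be the largest $e \in \{0, \ldots, \rho\}$ with $z \notin Z_e$. We claim that the proportion of $z$ with $e(z) = e$ is $O(q^{-(\rho - e)/2})$. This is trivial for $e = \rho$. For $e < \rho$ these $z$ lie in $Z_{e+1}$, which is defined by equations of degree $O(1)$. By B\'ezout's inequality and the elementary bound~\cite[Lem.\,1]{LW}, it has $O(q^{\dim Z_{e+1}})$ rational points, so the claim follows from~\eqref{key}. Now Lemma~\ref{fibre} gives
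\[ E(g) = \frac{1}{q^r} \sum_{z \in \FF_q^r} E(g(\cdot, z)) \ll \sum_{e = 0}^{\rho} q^{-(\rho - e)/2} \, q^{-e/2} \ll q^{-\rho/2}. \]

Finally, if $\rho = +\infty$ then no point $(0,z)$ is critical. By~\eqref{euler}, each $g(\cdot, z)$ then contains a monomial $y_j$ with non-zero coefficient. This forces $w_j = b$, so $y_j$ occurs in no other term of $g(\cdot, z)$, and the sum over $y_j$ vanishes. Hence $E(g) = 0$, and Theorem~\ref{ff} is proved. \qed

\section{Two complements}

\subsection{} \label{constant} The degree enters the constant of Theorem~\ref{main} only through the polynomials $f_a$ with $N(a) = m - 1$ in Section~\ref{boxes}. If these are supported on compact faces, then their degrees are bounded in terms of $\Delta_0(f)$, and so is $c$. This is the case when $f$ is quasi-homogeneous. It is also the case when $\Delta_0(f)$ meets every coordinate axis, because then every $a \in \RR_{\geq 0}^n$ with $N(a) > 0$ has positive coordinates.

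\subsection{} We also recover the estimate on the torus~\cite[Thm.\,1.5.1]{CN}, from which Castryck and Nguyen derive the Denef--Hoornaert conjecture, with the same proviso on the constant. Let $f \in \FF_q[x]$ be non-zero, non-degenerate, of degree at most $d$ and supported on an admissible hyperplane, with $\charac \FF_q$ large in terms of $n$ and $d$. Then
\[ \frac{1}{q^n} \sum_{x \in \FF_q^{\ast n}} \varphi(f(x)) \ll q^{-\sigma}. \]
Indeed, by inclusion--exclusion it suffices to bound, for each $\epsilon \in \{0,1\}^n$, the same expression with $x$ running over the subspace $\epsilon_1 x_1 = \ldots = \epsilon_n x_n = 0$. If $N(\epsilon) \geq 1$, it equals $q^{-\nu(\epsilon)}$, which is at most $q^{-\sigma}$ by~\eqref{basic}. If $N(\epsilon) = 0$, it equals $q^{-\nu(\epsilon)} E(f_\epsilon)$, which is $O(q^{-\sigma})$ by Theorem~\ref{ff} and Lemma~\ref{crit}.

\end{document}
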